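\documentclass[12pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{question}[prop]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\face}{\mathfrak{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\jet}{jet}

\title[Growth of higher Pythagoras numbers]{On the growth of higher Pythagoras numbers of real polynomial rings}
\author{Claude}
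\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix $n\ge2$ and an even integer $m\ge4$. We prove that some sums of $m$-th powers of real polynomials of degree at most $d$ in $n$ variables need at least $\binom{md+n}{n}-C$ summands, where $C$ does not depend on $d$. Thus Carath\'eodory's upper bound is sharp up to an additive constant. The examples can be taken with integer coefficients, and they work over every formally real field. This determines the rate of growth in the theorem of Kowalczyk and Vill that $p_m(K[x_1,\dots,x_n])=\infty$. The result follows from the existence of exposed polyhedral faces of bounded codimension in the cone of sums of $m$-th powers. We also show that Carath\'eodory's bound can be lowered by $n(n+1)$ when $d$ is large.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the number of terms needed to write a real polynomial as a sum of even powers, and the way this number grows with the degree. Throughout, $m=2s$ is a positive even integer.

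\begin{dfn}
Let $f$ be a sum of $m$-th powers in a commutative ring $R$. The \emph{length} of $f$ is the number of terms in a shortest representation of $f$ as such a sum. The supremum of all lengths is the \emph{$m$-th Pythagoras number} $p_m(R)$.
\end{dfn}

Let $K$ be a formally real field. Choi, Dai, Lam and Reznick \cite{cldr} showed that $p_2(K[x_1,\dots,x_n])=\infty$ for $n\ge2$, and their Problem~8 asks about higher powers. Kowalczyk and Vill \cite{kv} proved that $p_m(K[x_1,\dots,x_n])=\infty$ for all $n\ge2$ and all even $m$. Very recently Kowalczyk \cite{kow} settled the remaining case by showing that $p_m(K[x])=\infty$ for $m\ge4$. It is then natural to bound the degree.

Let $\cP_j$ be the space of real polynomials of degree at most $j$ in $x_1,\dots,x_n$. We identify it with the space of forms of degree $j$ in $n+1$ variables. The sums of $m$-th powers of elements of $\cP_d$ form a closed, pointed, full-dimensional convex cone $\Sigma=\Sigma^m_{n+1,md}$ in $\cP_{md}$. We put
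\[
N=\dim\cP_{md}=\binom{md+n}{n}.
\]

\begin{dfn}
The \emph{homogeneous Pythagoras number} $p_m(n+1,md)$ is the largest length of an element of $\Sigma$.
\end{dfn}

Carath\'eodory's theorem gives $p_m(n+1,md)\le N$, see \cite[Proposition 2.3]{rez}. For squares this is far from the truth, since $p_2(n+1,2d)\le\sqrt{2N}$ by \cite{clr}. In the other direction, counting parameters gives a lower bound which tends to the constant $m^n$ as $d\to\infty$ \cite[Section 2]{kv}. In the constructions of \cite{kv} and \cite{kow} the degree grows at least exponentially with the length, so the resulting lower bounds are at most logarithmic in $d$.

Our aim is to close this gap. We prove that for $n\ge2$, $m\ge4$ and large $d$,
\[
N-C(n,m)\ \le\ p_m(n+1,md)\ \le\ N-n(n+1).
\]
So the Pythagoras number agrees with the polynomial $\binom{md+n}{n}$ in $d$ up to a bounded error. We do not determine the best value of the constant, and our method does not apply to $n=1$.

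The lower bound comes from the facial structure of $\Sigma$. As in \cite[Section 3]{kv}, we view an element $L$ of the dual cone as the nonnegative form $g\mapsto L(g^m)$ on $\cP_d$. If this form has finitely many projective zeros, then $L$ exposes a polyhedral face, whose dimension is a lower bound for the Pythagoras number. Nonnegative polynomials with many zeros on a grid were used in this way by di~Dio and Kummer \cite{ddk} for the moment problem. The difficulty here is that very few forms on $\cP_d$ are of the shape $L(g^m)$. We use the classical degeneration of a projective variety, in our case the Veronese variety, to the cone over a hyperplane section. In the limit one can write down forms with exponentially many zeros. We then deform such a form back, and keep all but a bounded number of the possible independent zeros.

The paper is organized as follows. In Section~\ref{sec:pyth} we prove the upper bound and deduce the main theorem from the existence of large polyhedral faces. Section~\ref{sec:lattice} collects facts on interpolation at the lattice points of a simplex. The faces are constructed in Section~\ref{sec:faces}. Section~\ref{sec:open} lists what remains open.

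\begin{rem}
Leading forms cannot cancel in a sum of even powers over a formally real field. Hence every representation of a polynomial of degree at most $md$ uses only polynomials of degree at most $d$. In particular $p_m(\R[x_1,\dots,x_n])=\sup_d p_m(n+1,md)$.
\end{rem}

\section{Higher Pythagoras numbers}\label{sec:pyth}

We begin with the upper bound. Bounding lengths by means of chains of faces is a standard idea, see \cite{il,lss}. We combine it with the action of $\mathrm{GL}_{n+1}(\R)$ on forms.

\begin{prop}\label{prop:upper}
For all $n,d\ge1$ and even $m$ we have $p_m(n+1,md)\le N-\min\{n(n+1),\,md/2\}$.
\end{prop}

\begin{proof}
Let $f_0\in\face_0=\Sigma$. Suppose that $f_{i-1}$ lies in a nonzero face $\face_{i-1}$ with linear span $E_{i-1}$. Choose a nonzero $m$-th power in $\face_{i-1}$, and subtract from $f_{i-1}$ the largest multiple of it for which the difference $f_i$ stays in $\face_{i-1}$. Then $f_i$ is on the relative boundary. So there is a functional $L_i\neq0$ on $E_{i-1}$ which is nonnegative on $\face_{i-1}$ and vanishes at $f_i$. Put $\face_i=\face_{i-1}\cap\ker L_i$. The process ends with $\face_\ell=0$, and $f_0$ has length at most $\ell$. With $\delta_i=\dim E_{i-1}/E_i\ge1$ we have $N-\ell=\sum_i(\delta_i-1)$.

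Let $\g_0=\mathfrak{gl}_{n+1}(\R)$ and $\g_i=\{X\in\g_{i-1}: L_i\circ X\in\R L_i\}$. By induction, $\exp(\g_i)$ preserves $\face_i$. For $X\in\g_{i-1}$ and $f\in\face_i$, the function $L_i(e^{tX}f)$ has a minimum at $t=0$. Hence $L_i\circ X$ vanishes on $E_i$, and $\delta_i-1\ge\dim\g_{i-1}/\g_i$. This gives $N-\ell\ge(n+1)^2-\dim\g_\ell$.

Suppose that all elements of $\g_\ell$ are diagonalizable over $\R$. Then $\g_\ell$ is abelian, because an eigenvector of $\operatorname{ad}X$ with nonzero eigenvalue is a nilpotent matrix. So $\dim\g_\ell\le n+1$ and $N-\ell\ge n(n+1)$.

Otherwise, by the Jordan decomposition, all $E_i$ are preserved by a matrix $X\ne0$ which has a nonreal eigenvalue or is nilpotent. In the first case $X$ has at least $md$ nonreal eigenvalues on $E_0$. They occur in pairs on the quotients $E_{i-1}/E_i$, so $N-\ell\ge md/2$.

In the second case $X$ acts as a locally nilpotent derivation, and $\deg_Xf=\max\{k:X^kf\neq0\}$ is additive on products. Let $k_i$ be its maximum on $E_i$, with $k_\ell=0$. Then $k_0\ge md$, and each $k_i$ is even because $E_i$ is spanned by $m$-th powers. From $X^{\delta_i}E_{i-1}\subseteq E_i$ we get $k_{i-1}-k_i\le\delta_i$. Therefore $\delta_i-1\ge(k_{i-1}-k_i)/2$, and again $N-\ell\ge md/2$.
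\end{proof}

\begin{thm}\label{thm:main}
Let $n\ge2$ and let $m\ge4$ be even. There is a constant $C=C(n,m)$ such that for all $d\ge1$,
\[
\binom{md+n}{n}-C\ \le\ p_m(n+1,md)\ \le\ \binom{md+n}{n}-\min\Big\{n(n+1),\frac{md}2\Big\}.
\]
\end{thm}

\begin{proof}
The upper bound is Proposition~\ref{prop:upper}. For the lower bound we may assume that $d$ is large. By Theorem~\ref{thm:face} below, $\Sigma$ has a face $\face$ of dimension at least $N-C$ which contains only finitely many $m$-th powers up to scaling. Every summand of an element of $\face$ lies in $\face$. So the elements of $\face$ of length less than $\dim\face$ lie in finitely many proper subspaces of its span, and these do not cover $\face$.
\end{proof}

\begin{cor}
Let $n,m,C$ be as above and let $d\ge1$. The elements of $\Sigma$ of length at least $N-C$ form a set with nonempty interior. Moreover, there is a sum of $m$-th powers of integer polynomials of degree at most $d$ which has length at least $N-C$ in $R[x_1,\dots,x_n]$, for every commutative ring $R$ in which $-1$ is not a sum of squares.
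\end{cor}

\begin{proof}
The sums of at most $\ell$ powers form a closed set, since the summands of a bounded family of sums are bounded. So the elements of length at least $N-C$ form a nonempty relatively open subset of $\Sigma$. This set has interior points, and it contains a sum of powers of rational polynomials. Clear the denominators. By the transfer principle \cite[Proposition 5.2.3]{bcr}, the resulting polynomial has the same length over every real closed field. Finally, $R$ has a homomorphism to a real closed field \cite[Section 4.3]{bcr}.
\end{proof}

\section{Polynomials on a simplicial lattice}\label{sec:lattice}

From now on $n\ge2$ and $m\ge4$ are fixed and $d$ is large. The word \emph{bounded} and the symbol $O(1)$ refer to bounds depending only on $n$ and $m$. A finite set is \emph{small} if its cardinality is bounded. A statement about small sets $S$ means that for every $c$ it holds whenever $|S|\le c$ and $d\ge d_0(n,m,c)$.

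We give each $x\in\R^n$ the extra coordinate $x_0=d-x_1-\dots-x_n$, and for $(n+1)$-tuples we write $\binom x\alpha=\prod_{i=0}^n\binom{x_i}{\alpha_i}$. Let
\[
\Lambda=\{p\in\Z^n: p_0,\dots,p_n\ge0\},\qquad \Lambda'=\Lambda\smallsetminus\{0\}.
\]
The polynomials $\binom xp$, $p\in\Lambda$, are the Lagrange basis of $\cP_d$ for the nodes $\Lambda$. The one belonging to the origin is $h=\binom{x_0}{d}$.

Fix nonintegers $q_1,\dots,q_n$ with sum $3$ and $q_1<0$. This is possible because $n\ge2$. Put $q=(d-1,q_1,\dots,q_n)$. The letter $\beta$ will range over the elements of $\Z_{\ge0}^{n+1}$ with sum $2$. The entries of $y_\beta=q-\beta$ add up to $d$, so $y_\beta$ is a point of $\R^n$. It is a nonsingular zero of $h$. Define
\[
\omega_p=\binom qp,\qquad u_p(g)=\omega_p\,g(p),\qquad o_\beta(g)=\binom q\beta g(y_\beta),\qquad \psi_\beta(x)=\binom{q-x}{\beta}.
\]
The number $\omega_p$ vanishes at the origin and at no point of $\Lambda'$. So the $u_p$, $p\in\Lambda'$, are coordinates on $V=\{g\in\cP_d:g(0)=0\}$. The $\psi_\beta$ are the Lagrange basis of $\cP_2$ for the nodes $y_\beta$. Interpolation on $\Lambda$ and the identity $\binom q\beta\binom{q-\beta}p=\binom qp\binom{q-p}\beta$ give
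\begin{equation}\label{eq:rel}
o_\beta=\sum_{p\in\Lambda'}\psi_\beta(p)\,u_p\qquad\text{on }\cP_d .
\end{equation}
We write $*$ for the index $\beta=(0,2,0,\dots,0)$ and put $\lambda_p=\psi_*(p)=\binom{q_1-p_1}{2}>0$.

Choose disjoint small sets $J_0,J_1\subset\Lambda'$ such that no nonzero element of $\cP_2$ vanishes on $J_0$, and $|J_1|=m^2$. Put
\[
J=J_0\cup J_1,\qquad A=\Lambda'\smallsetminus J,\qquad B=J\cup\{0\}\cup\{y_\beta\}_\beta .
\]
The set $B$ is small. For $S\subset A$ let $U_S$ consist of the elements of $\cP_d$ vanishing on $B\cup S$, and let $U=U_\emptyset$. By \eqref{eq:rel}, the coordinates $u_p$ identify $U_S$ with the space of vectors in $\R^{A\smallsetminus S}$ orthogonal to $\cP_2$.

\subsection{Cubes}
Third differences annihilate $\cP_2$. As in Prouhet's construction of equal power sums, this gives elements of $U$ with coordinates $0$ and $\pm1$.

\begin{dfn}
Suppose that the eight points $p+\sum_{i\in I}v_i$, $I\subseteq\{1,2,3\}$, are distinct and lie in $A$. The element of $U$ with coordinates $(-1)^{|I|}$ at these points and $0$ elsewhere is a \emph{cube}, and the points are its \emph{vertices}. Cubes are \emph{disjoint}, or \emph{avoid} a set, if this holds for their sets of vertices.
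\end{dfn}

For example, a progression $p,p+av,\dots,p+7av$ in $A$, with $a\ge1$ and $v\neq0$, is the vertex set of a cube. For fixed $p$ and $v$, a point other than $p$ lies on at most seven of these progressions.

\begin{lem}\label{lem:span}
If $S\subset A$ is small, then the cubes avoiding $S$ span $U_S$.
\end{lem}

\begin{proof}
Let $\varphi\colon A\smallsetminus S\to\R$ be orthogonal to these cubes. We must show that $\varphi$ is the restriction of an element of $\cP_2$. Put $S'=S\cup J\cup\{0\}$ and $M=7n(7|S'|+1)$. Since $d$ is large, there is $\alpha\in\Z^{n+1}_{\ge0}$ with sum $d-M$ such that all lattice points within distance $10^4$ of the simplex $T=\{p\in\Lambda:p_i\ge\alpha_i\text{ for }0\le i\le n\}$ lie in $A\smallsetminus S$.

Let $\tau_v$ denote translation by $v$, and let $\Delta_v=\tau_v-1$. Take standard basis vectors $v_1,v_2,v_3$ of $\Z^n$, not necessarily distinct, and put $w_i=(10^i,0,\dots,0)$. Substituting $\Delta_{v_i}=\Delta_{v_i+w_i}-\tau_{v_i}\Delta_{w_i}$ expresses $\Delta_{v_1}\Delta_{v_2}\Delta_{v_3}\varphi(p)$, for $p\in T$, by alternating sums over cubes avoiding $S$. So all these differences vanish. By Newton's formula $\varphi$ agrees on $T$ with an element of $\cP_2$. After subtracting it we have $\varphi|_T=0$.

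We show that $\varphi(p)=0$ for all $p\in A\smallsetminus S$, by induction on $\sum_{i=0}^n\max(\alpha_i-p_i,0)$. If this sum is positive, there are $i,l$ with $p_i<\alpha_i$ and $p_l\ge\alpha_l+M/n$. Let $v$ raise the $i$-th and lower the $l$-th coordinate by one. The points $p+tv$, $1\le t\le M/n$, lie in $\Lambda$ and have a smaller sum. For some $a\le7|S'|+1$ the progression $p,\dots,p+7av$ avoids $S'$. Its cube gives $\varphi(p)=0$.
\end{proof}

\begin{lem}\label{lem:signs}
There is $z^0\in\{\pm1\}^A$ such that every pattern of signs on a small subset of $A$ extends to an element of
\[
\cZ=\{z\in\{\pm1\}^A: z-z^0\text{ is orthogonal to }\cP_2\}.
\]
\end{lem}

\begin{proof}
Every $p\in A$ has a coordinate $p_l\ge d/(n+1)$. Using progressions in a direction which lowers it, we find at least $cd$ cubes with vertex $p$ which are otherwise pairwise disjoint. Here $c>0$ is independent of $p$ and $d$. Call a cube \emph{good} if its coordinates agree with $z^0$ on its vertices, up to a common sign. Choose $z^0$ uniformly at random. Given $z^0_p$, the chosen cubes at $p$ are good independently, each with probability $2^{-7}$. By Chernoff's bound and $|A|=O(d^n)$, there is $z^0$ for which at least $2^{-8}cd$ of them are good, for every $p$.

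Now let a pattern on a small set $S$ be given. For each $p\in S$ where $z^0$ has the wrong sign, choose a good cube which meets $S$ exactly in $p$ and is disjoint from those chosen before. Reverse the signs on the vertices of these cubes. The result lies in $\cZ$.
\end{proof}

\subsection{Products of cubes}
Conca and Herzog \cite[Theorem 2.5]{ch} proved that $\reg(IM)\le\reg I+\reg M$ for a graded ideal $I$ of a polynomial ring $R$ with $\dim R/I\le1$ and a finitely generated graded module $M$. An ideal is generated in degrees up to its regularity, and agrees with its saturation from that degree on. The ideal $I_S$ of a finite set $S$ has regularity at most $t$ if $S$ imposes independent conditions in degree $t-1$. This gives the following.

\begin{lem}\label{lem:reg}
Let $S_1,\dots,S_k\subset\R^n$ be finite sets, where $S_i$ imposes independent conditions on $\cP_{t_i-1}$, and let $t=\sum t_i$. The product $I_{S_1}\cdots I_{S_k}$ of their homogeneous ideals is generated in degrees at most $t$. In each degree $\ge t$ it consists of all forms which have order at least $\#\{i:y\in S_i\}$ at every point $y$.
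\end{lem}

One can always take $t_i=|S_i|$, and for subsets of $\Lambda$ one can take $t_i=d+1$.

For $S\subset A$ let $W_j(S)$ consist of the elements of $\cP_{jd}$ which have order at least $j$ on $B\cup S$ and order at least $j-1$ on $A$. Put $W_j=W_j(\emptyset)$.

\begin{prop}\label{prop:products}
Let $1\le j\le m$ and let $S\subset A$ be small. Then $W_j(S)$ is spanned by the products of $j$ pairwise disjoint cubes avoiding $S$.
\end{prop}

\begin{proof}
We use induction on $j$, for all small $S$ at once. The case $j=1$ is Lemma~\ref{lem:span}. Let $j\ge2$. The span $D$ of the products is contained in $W_j(S)$. We denote classes modulo $D$ by square brackets. Lemma~\ref{lem:reg}, applied to $I_{B\cup S}$, to $I_{A\smallsetminus S}^{j-2}I_{B\cup S}^{j-1}$ and to their product, shows that
\begin{equation}\label{eq:factor}
W_j(S)\subseteq U_S\cdot W_{j-1}(S).
\end{equation}

For $p\in A\smallsetminus S$ let $\jet_pf$ be the term of degree $j-2$ in the Taylor expansion of $f$ at $p$. For $f\in W_{j-1}(S)$ let $S_f$ be the set of $p\in A\smallsetminus S$ with $\jet_pf\ne0$, and suppose that $S_f$ is small. If $b$ is a cube avoiding $S\cup S_f$, with vertex set $S'$, then $f\in W_{j-1}(S\cup S')$, so $[bf]=0$ by induction. By Lemma~\ref{lem:span} we get $[bf]=0$ for all $b\in U_{S\cup S_f}$. Values on a small set can be prescribed freely. Hence there are unique classes $\Theta_p(f)$, zero for $p\notin S_f$, with
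\[
[bf]=\sum_pb(p)\,\Theta_p(f)\qquad(b\in U_S).
\]

By induction $W_{j-1}(S)$ is spanned by products of $j-1$ disjoint cubes, and $S_f$ is small for each such product $f$. For every $p$ choose such products $f_{p,i}$ whose jets at $p$ form a basis of $\jet_pW_{j-1}(S)$. Their number is bounded. Let $\overline\Theta_p$ be the linear map sending $\jet_pf_{p,i}$ to $\Theta_p(f_{p,i})$.

Let $f$ be any such product, and write $\jet_pf=\sum_ic_i\jet_pf_{p,i}$. Choose $b\in U_S$ which equals $1$ at $p$ and vanishes at all other points of $S_f$ and of the sets $S_{f_{p,i}}$. The previous step, applied to $f-\sum c_if_{p,i}$, gives $[bf]=\sum c_i[bf_{p,i}]$. This says that $\Theta_p(f)=\overline\Theta_p(\jet_pf)$. Since $\jet_p(bf)=b(p)\jet_pf$, linearity gives
\[
[f']=\sum_p\overline\Theta_p(\jet_pf')\qquad\text{for all }f'\in U_S\cdot W_{j-1}(S).
\]
All these jets vanish for $f'\in W_j(S)$, so \eqref{eq:factor} shows that $W_j(S)\subseteq D$.
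\end{proof}

\begin{lem}\label{lem:indep}
Let $2\le j\le m$. The linear relations among the functionals $f\mapsto\partial^\nu f(p)$ on $W_j$, where $p\in A$ and $|\nu|=j-1$, form a space of bounded dimension.
\end{lem}

\begin{proof}
Let $A_0$ be $A$ without the vertices of the simplex. Let $W'$ consist of the elements of $\cP_{jd}$ of order at least $j-1$ on $A_0$. For $1\le i\le n$ the polynomial $\binom{x_i}d$ vanishes on $A_0$, and its differential there is a nonzero multiple of $dx_i$. So the polynomials $\binom xp\prod_{i=1}^n\binom{x_i}{d}^{\nu_i}\in W'$ are, up to nonzero factors, dual to the functionals with $p\in A_0$. These functionals are therefore independent on $W'$. Finally, $W_j$ has bounded codimension in $W'$, and $A\smallsetminus A_0$ is small.
\end{proof}

\section{Facial structure}\label{sec:faces}

In this section we construct the faces used in Theorem~\ref{thm:main}. When a real parameter is taken close to zero, the required closeness may depend on $d$.

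\subsection{The dual cone}
Let $\cH$ be the space of polynomial functions on $\cP_d$ of the form
\[
F(g)=\sum_{j=0}^mL_j(g^j),
\]
where $L_j$ is a linear functional on $\cP_{jd}$. The $j$-th powers span $\cP_{jd}$, so $F$ determines the $L_j$. Let $\widehat F(a,g)=\sum a^{m-j}L_j(g^j)$ be its homogenization. For $t\in\R$ and $k\in\cP_d$ with $k(0)=1$, let $\cH_{t,k}$ consist of those $F\in\cH$ for which the derivative of $\widehat F$ in the direction $(t,k)$ is identically zero.

\begin{lem}\label{lem:bundle}
The spaces $\cH_{t,k}$ have dimension $N$ and depend smoothly on $(t,k)$. If $t\ne0$ and $F\in\cH_{t,k}$, then $\widehat F(a,g)=L_m\big((g-ak/t)^m\big)$. If $k(y)=0$, then every polynomial of degree at most $m$ in $g(y)$ belongs to $\cH_{0,k}$.
\end{lem}

\begin{proof}
The space is defined by the equations $(m-j)tL_j+(j+1)L_{j+1}(k\,\cdot)=0$ on $\cP_{jd}$, for $0\le j<m$. Multiplication by $k$ is injective, so $L_{j+1}\mapsto L_{j+1}(k\,\cdot)$ is surjective. Hence the system has full rank, which proves the first claim. For $t\neq0$ we have $\widehat F(a,g)=\widehat F(0,g-ak/t)$. The last claim is clear.
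\end{proof}

Call a polynomial of degree $m$ on $V$ \emph{regular} if it is nonnegative, its leading form is positive definite, and it has finitely many zeros, all with positive definite Hessian. We apply this word to $F\in\cH$ by restricting to $V$.

Every polynomial of degree $m$ close to a regular one has a unique critical point near each zero, depending smoothly on the polynomial. The derivative of the critical value in a direction $\dot F$ is the value of $\dot F$ at the critical point. If all these critical values are nonnegative, then the new polynomial is regular, and its zeros are those of the critical points which have value zero. These facts follow from the implicit function theorem and compactness.

The next lemma will keep enough critical values equal to zero under a deformation.

\begin{lem}\label{lem:persist}
Let $E_i(\theta,\eps)$ be finitely many smooth functions near the origin of $\R^D\times\R$ which vanish at the origin. Suppose that their differentials in $\theta$ at the origin have rank $\rho$ and are all positive on one vector $w$. Then for $\eps$ close to zero there are points $\theta_\eps\to0$ such that all $E_i(\theta_\eps,\eps)$ are nonnegative, and the differentials in $\theta$ of those $E_i$ which vanish at $(\theta_\eps,\eps)$ have rank at least $\rho$ there.
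\end{lem}

\begin{proof}
Restricting to a complement of the common kernel which contains $w$, we may assume that $D=\rho$. Fix a neighborhood of the origin and constants $c,K_0>0$ such that on it $\sum|E_i(\theta,0)|\ge c|\theta|$, $dE_i(w)\ge c$, and the Hessians of the $E_i$ in $\theta$ have norm at most $K_0$. Put $K_1=K_0/c$ and $\varphi=\sum E_i-K|\theta|^2$, where $K$ is a large constant. Call $\theta$ \emph{feasible} for $\eps$ if all $E_i(\theta,\eps)\ge0$.

On a sufficiently small closed ball, the origin is the only feasible minimizer of $\varphi(\cdot,0)$. For a suitable constant $K_2$ the point $K_2|\eps|w$ is feasible for $\eps$. So $\varphi(\cdot,\eps)$ has a feasible minimizer $\theta_\eps$ on the ball, and $\theta_\eps\to0$.

Suppose that a unit vector $v$ is annihilated by the differentials of all $E_i$ vanishing at $(\theta_\eps,\eps)$. By the choice of $K_1$, both points $\theta_\pm=\theta_\eps\pm\tau v+K_1\tau^2w$ are feasible for $\tau$ close to zero. But $\varphi(\theta_+)+\varphi(\theta_-)-2\varphi(\theta_\eps)$ equals
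\[
\tau^2\Big(\sum_i\big(d^2E_i(v,v)+2K_1\,dE_i(w)\big)-2K-4KK_1\langle\theta_\eps,w\rangle\Big)+o(\tau^2).
\]
This is negative if $K$ was chosen large and $\eps,\tau$ are close to zero, a contradiction.
\end{proof}

\subsection{A polynomial with many zeros}
Let $P(t)=(t^m-1)/m-(t^2-1)/2$. Since $m\ge4$, it is nonnegative, its real zeros are $\pm1$, and $P''(\pm1)>0$. For $\mu$ near $0$ let $\xi_\pm(\mu)$ be the solution of $P'(t)=t^{m-1}-t=\mu$ near $\pm1$.

\begin{lem}\label{lem:two}
Let $R\in\R[t]$ have degree at most $m$. If $R(\xi_+(\mu))=R(\xi_-(\mu))$ for $m^2$ values of $\mu$, then $R$ is a linear combination of $1$ and $P'$.
\end{lem}

\begin{proof}
Let $H_j=(x^{j+1}-y^{j+1})/(x-y)$. The points $(\xi_+(\mu),\xi_-(\mu))$ lie on the curve $H_{m-2}=1$. As $H_{m-2}$ is squarefree, the projective closure of this curve is smooth, hence irreducible. By B\'ezout's theorem $H_{m-2}-1$ divides $(R(x)-R(y))/(x-y)$. Since $H_{m-2}$ does not divide $H_{m-1}$, we have $\deg R<m$. So the quotient is a constant $c$, and $R-cP'$ is constant.
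\end{proof}

Fix $z^0$ and $\cZ$ as in Lemma~\ref{lem:signs}, and put $o_\beta^0=\sum_{p\in A}\psi_\beta(p)z_p^0$.

\begin{prop}\label{prop:model}
There are a regular $\Phi\in\cH_{0,h}$ and a function $G=\sum_\beta(o_\beta-o^0_\beta)^2-l$ with the following properties. The polynomial $\Phi$ is a sum of polynomials of degree at most $m$, each in a single $u_p$ or in $o_*$. The function $l$ is affine in the $u_r$, $r\in J$. We have $G\ge0$ at the zeros of $\Phi$ in $V$. Both $\Phi$ and $G$ vanish at points $g_{z,r}\in V$, indexed by $z\in\cZ$ and $r\in J$, such that for some numbers $\mu_r$:
\begin{enumerate}
\item[(i)] $u_p(g_{z,r})=\xi_{z_p}(\mu_r)$ for $p\in A$, and the values of $g_{z,r}$ on $B$ do not depend on $z$;
\item[(ii)] the $\mu_r$ with $r\in J_1$ are pairwise distinct;
\item[(iii)] the $\mu_r$ with $r\in J_0$ are equal, and $o_\beta(g_{z,r})=a_\beta+a\,\psi_\beta(r)/\lambda_r$ for $r\in J_0$, with constants $a_\beta$ and $a\ne0$.
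\end{enumerate}
\end{prop}

\begin{proof}
Put $v_r=\lambda_ru_r$ for $r\in J$, so that $o_*=\sum_{A}\lambda_pu_p+\sum_Jv_r$. Choose numbers $\gamma_r>0$ close to zero, equal on $J_0$ and pairwise distinct on $J_1$. Define
\[
\Phi_0=\sum_{p\in A}\lambda_pP(u_p)+\sum_{r\in J}P(2v_r/\gamma_r-1),\qquad Q=(o_*-o_*^0)^2-\sum_{r\in J}c_rv_r-c_\emptyset .
\]
The polynomial $\Phi_0$ is regular. Its zeros are indexed by pairs $(z,T)$ with $z\in\{\pm1\}^A$ and $T\subseteq J$. At such a zero $u_p=z_p$ on $A$, $v_r=\gamma_r$ on $T$, and $v_r=0$ on $J\smallsetminus T$. For $c_r=\gamma_r$ and $c_\emptyset=0$, the value of $Q$ there is
\[
\Big(D(z)+\sum_{r\in T}\gamma_r\Big)^2-\sum_{r\in T}\gamma_r^2,\qquad\text{where } D(z)=\sum_{p\in A}\lambda_p(z_p-z^0_p).
\]
It is zero if $D(z)=0$ and $|T|\le1$, and positive otherwise.

Let $\Phi=\Phi_0+\kappa Q$. Its critical value near $(z,T)$ is $\kappa E_{z,T}(c,\kappa)$, where $E_{z,T}$ is smooth and $E_{z,T}(c,0)$ is the value of $Q$ at $(z,T)$. At the critical point we have $u_p=\xi_{z_p}(\mu)$ for $p\in A$, with $\mu=-2\kappa(o_*-o_*^0)$.

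Start from the critical point for $(z^0,T)$, and let $D(z)=0$. Replacing each $\xi_{z^0_p}(\mu)$ by $\xi_{z_p}(\mu)$ changes neither $o_*$ nor $\Phi$, and it yields the critical point for $(z,T)$. Hence $E_{z,T}$, $\mu$ and the $v_r$ depend only on $T$ as long as $D(z)=0$.

By the implicit function theorem, we can solve the $|J|+1$ equations $E_{z^0,T}=0$, $|T|\le1$, for $c$ as a function of $\kappa$. For $\kappa>0$ close to zero the resulting $\Phi$ is regular, and its zeros $g_{z,T}$ are indexed by $D(z)=0$ and $|T|\le1$. It lies in $\cH_{0,h}$ by Lemma~\ref{lem:bundle}. Put $g_{z,r}=g_{z,\{r\}}$.

Since $\xi_{z_p}(\mu)$ is an affine function of $z_p$, equation \eqref{eq:rel} shows that $o_\beta(g_{z,T})$ is the same for all $z\in\cZ$. This proves (i). We have $\mu_r=-2\kappa\gamma_r+O(\kappa^2)$, which gives (ii). By uniqueness in the implicit function theorem, $\Phi$ is symmetric in the $v_r$, $r\in J_0$. So for $r,r'\in J_0$ the points $g_{z,r}$ and $g_{z,r'}$ differ by exchanging the coordinates $v_r$ and $v_{r'}$, one of which is near $\gamma_r$ and the other near $0$. With \eqref{eq:rel} this gives (iii).

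The $|J|+1$ vectors $(v_r(g_{z^0,T}))_{r\in J}$ are affinely independent. So we can choose $l$ such that $G(g_{z^0,T})=0$ for $|T|\le1$. Then $G(g_{z,T})=0$ for $z\in\cZ$. For $z\notin\cZ$ the term $l$ cancels in $G(g_{z,T})=G(g_{z,T})-G(g_{z^0,T})$. If the $\gamma_r$ and then $\kappa$ were chosen close enough to zero, this difference is close to $\sum_\beta\big(\sum_A\psi_\beta(p)(z_p-z_p^0)\big)^2$, and hence positive.
\end{proof}

We now move the nodes. Let $\sigma=(\sigma_p)\in(\R^n)^A$ be close to zero, and put $\sigma_r=0$ for $r\in J$. Let $h^\sigma\in\cP_d$ be the polynomial with $h^\sigma(0)=1$ which vanishes at all $p+\sigma_p$, $p\in\Lambda'$. Continue the nonsingular zeros $y_\beta$ of $h$ smoothly to zeros $y_\beta^\sigma$ of $h^\sigma$, and put $o_{\beta,\sigma}(g)=\binom q\beta g(y^\sigma_\beta)$. This functional vanishes on $h^\sigma$, so it is a combination of the values $g(p+\sigma_p)$. We may therefore write
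\begin{equation}\label{eq:moved}
o_{\beta,\sigma}=\sum_{p\in\Lambda'}w_{\beta p}(\sigma)\,u_{p,\sigma},\qquad u_{p,\sigma}(g)=\omega_p(\sigma)\,g(p+\sigma_p),
\end{equation}
where $\omega_p(\sigma)$ is determined by requiring $w_{*p}(\sigma)=\lambda_p$. At $\sigma=0$ this is \eqref{eq:rel}.

Substituting $u_{p,\sigma}$ and $o_{\beta,\sigma}$ for $u_p$ and $o_\beta$ in $\Phi$ and $G$ gives $\Phi^\sigma,G^\sigma\in\cH_{0,h^\sigma}$. In the coordinates $u_{p,\sigma}$ on $V$, the polynomial $\Phi^\sigma$ does not depend on $\sigma$. Thus it is regular, and each zero $g$ of $\Phi$ continues to the zero $g^\sigma$ of $\Phi^\sigma$ with the same coordinates.

Let a dot denote the derivative at $0$ in the direction $\sigma$. The derivative of $G^\sigma(g^\sigma)$ is
\begin{equation}\label{eq:Psi}
\Psi_\sigma(g)=2\sum_\beta\big(o_\beta(g)-o_\beta^0\big)\chi_\beta(g),\qquad\text{where }\chi_\beta=\sum_{p\in\Lambda'}\dot w_{\beta p}\,u_p .
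\end{equation}
The functionals $\chi_\beta$ depend linearly on $\sigma$, and $\chi_*=0$.

\begin{lem}\label{lem:move}
The $\sigma\in(\R^n)^A$ for which all $\chi_\beta$ vanish on $U$ form a space of bounded dimension.
\end{lem}

\begin{proof}
Let $b\in\cP_d$ have order at least $2$ on $B$. Apply \eqref{eq:moved} to $b$ and differentiate. Since $\chi_\beta(b)=0$ and the $\psi_\beta$ span $\cP_2$, we get
\[
\sum_{p\in A}\phi(p)\big(\dot\omega_p\,b(p)+\omega_p\,\partial_{\sigma_p}b(p)\big)=0\qquad\text{for all }\phi\in\cP_2 .
\]
Suppose that $\deg b<d$ and $\deg\phi\le1$. Use this equation for the pairs $(\phi,x_ib)$ and $(x_i\phi,b)$, and subtract. The result is $\sum_p\omega_p\sigma_{p,i}\,\phi(p)b(p)=0$ for $1\le i\le n$. By Lemma~\ref{lem:reg} the products $\phi b$ span all elements of $\cP_d$ of order at least $2$ on $B$. This subspace has bounded codimension, and the evaluations at $A$ are independent on $\cP_d$. The claim follows.
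\end{proof}

\subsection{Main results}
The central step is the following dimension estimate.

\begin{prop}\label{prop:kernel}
The pairs $(F,\sigma)\in\cH\oplus(\R^n)^A$ such that $F+\Psi_\sigma$ vanishes at all $g_{z,r}$ form a space $\mathcal K$ of dimension at most $(n+1)|A|+O(1)$.
\end{prop}

\begin{proof}
A bounded number of times we shall \emph{shrink} $\mathcal K$, that is, replace it by a subspace of bounded codimension. All decompositions of $F$ are chosen to depend linearly on $(F,\sigma)$. So a term which varies in a space of bounded dimension can be made zero by shrinking.

\emph{Step 1: finite differences.} Let $r\in J$ and $\delta_r=\xi_+(\mu_r)-\xi_-(\mu_r)$. Let $b_1,\dots,b_j$ be pairwise disjoint cubes, with $j\le m$. By Lemma~\ref{lem:signs} there is $z\in\cZ$ with $z_p=-u_p(b_i)$ at each vertex $p$ of each $b_i$. Then all points
\[
g_{z,r}+\delta_r\sum_{i\in I}b_i,\qquad I\subseteq\{1,\dots,j\},
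\]
are of the form $g_{z',r}$ with $z'\in\cZ$. So the $j$-fold difference of $F+\Psi_\sigma$ over these points is zero. By Proposition~\ref{prop:model}(i), $\Psi_\sigma$ agrees on them with a linear functional. Hence for $j\ge2$ the difference of $F$ alone is zero.

\emph{Step 2: lowering the degree.} Let $2\le j\le m$, and suppose that throughout $\mathcal K$
\begin{equation}\label{eq:shape}
F(g)=\sum_{i=0}^jL_i(g^i)+\sum_{p\in A}\ \sum_{|\nu|\le j-1}\partial^\nu\big(R_{p\nu}(g)\big)(p),
\end{equation}
where the $R_{p\nu}\in\R[t]$ have degree at most $m$. This holds trivially for $j=m$.

We compute the difference from Step~1. Put $f=b_1\cdots b_j$. The first sum contributes $j!\,\delta_r^jL_j(f)$. The term $\partial^\nu(R(g))(p)$ is a polynomial of degree at most $|\nu|$ in the derivatives of $g$ of positive order at $p$, with coefficients depending on $g(p)$. Its part of degree $|\nu|$ is $R^{(|\nu|)}(g(p))\,(\nabla g(p))^\nu$. At least $j-1$ of the cubes vanish at $p$, and we take the differences along these first. We find that the term contributes nothing if $|\nu|<j-1$. If $|\nu|=j-1$ it contributes $\delta_r^j\,c^r_{p\nu}\,\partial^\nu f(p)$, where $c^r_{p\nu}$ is the difference quotient of $R_{p\nu}^{(j-1)}$ between the two points $\xi_\pm(\mu_r)/\omega_p$. By Proposition~\ref{prop:products},
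\begin{equation}\label{eq:diff}
j!\,L_j(f)+\sum_{p\in A}\ \sum_{|\nu|=j-1}c^r_{p\nu}\,\partial^\nu f(p)=0\qquad\text{for all }f\in W_j,\ r\in J.
\end{equation}

Subtract these equations for different $r$. By Lemma~\ref{lem:indep}, after shrinking, the $c^r_{p\nu}$ do not depend on $r$. Lemma~\ref{lem:two} and Proposition~\ref{prop:model}(ii) now show that, for $|\nu|=j-1$, the polynomial $R_{p\nu}^{(j-1)}(t)$ is an affine function plus a multiple of $P'(\omega_pt)$. We remove the affine function by moving a polynomial of degree at most $j$ from $R_{p\nu}$ into the first sum of \eqref{eq:shape}.

For the new decomposition all $c^r_{p\nu}$ are zero, so $L_j$ vanishes on $W_j$ by \eqref{eq:diff}. Hence $L_j$ is a combination of derivatives of order at most $j-2$ at points of $A$ and of order at most $j-1$ at points of $B$. We move the former into the second sum and remove the latter by shrinking. Then $L_j=0$.

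If $j\ge3$, then $\deg R_{p\nu}^{(j-1)}<m-1$, so the multiple of $P'$ is zero. The terms with $|\nu|=j-1$ then have degree at most $j-2$ in $g$, and \eqref{eq:shape} holds with $j-1$ in place of $j$. We continue down to $j=2$. The functional $L_1$ is a combination of values on $\Lambda$, and we remove those outside $A$ by shrinking. We arrive at
\begin{equation}\label{eq:local}
F(g)=c+\sum_{p\in A}R_p(u_p(g))+\sum_{p\in A}P'(u_p(g))\,\partial_{\tau_p}g(p),
\end{equation}
with $c\in\R$, $\tau_p\in\R^n$, $\deg R_p\le m$ and $R_p(0)=0$.

\emph{Step 3: first differences.} At $g_{z,r}$ we have $P'(u_p)=\mu_r$ for all $p\in A$. So Step~1 for a single cube $b$ gives
\begin{multline}\label{eq:first}
\sum_{p\in A}u_p(b)\big(R_p(\xi_+(\mu_r))-R_p(\xi_-(\mu_r))\big)+\delta_r\mu_r\sum_{p\in A}\partial_{\tau_p}b(p)\\
+2\delta_r\sum_\beta\big(o_\beta(g_{z,r})-o_\beta^0\big)\chi_\beta(b)=0 .
\end{multline}
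By Proposition~\ref{prop:model}(iii) the first two terms are the same for all $r\in J_0$, and therefore so is $\sum_\beta\chi_\beta(b)\psi_\beta(r)/\psi_*(r)$. By the choice of $J_0$, the polynomial $\sum_\beta\chi_\beta(b)\psi_\beta$ is a multiple of $\psi_*$. Since $\chi_*=0$, all $\chi_\beta(b)$ vanish. By Lemmas~\ref{lem:span} and~\ref{lem:move} we have $\sigma=0$ after shrinking.

Now pass to the subspace on which all $\tau_p$ vanish. Its codimension is at most $n|A|$. On it, \eqref{eq:first} says that for each $r$ the vector $\big(R_p(\xi_+(\mu_r))-R_p(\xi_-(\mu_r))\big)_{p\in A}$ is orthogonal to all cubes. By Lemma~\ref{lem:span} it is the restriction of an element of $\cP_2$, so it is zero after shrinking. Lemma~\ref{lem:two} gives $R_p\in\R P'$ for all $p$. By \eqref{eq:local} the remaining space has dimension at most $|A|+1$.
\end{proof}

\begin{thm}\label{thm:face}
Let $n\ge2$ and let $m\ge4$ be even. There is a constant $C=C(n,m)$ such that for all large $d$ the cone $\Sigma^m_{n+1,md}$ has an exposed face of dimension at least $N-C$ which contains only finitely many $m$-th powers up to scaling. In particular, this face is polyhedral.
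\end{thm}

\begin{proof}
Fix an inner product on $\cH$, and let $\pi_{t,k}$ be the orthogonal projection onto $\cH_{t,k}$. For $\theta=(\sigma,\eta,H)\in(\R^n)^A\oplus V\oplus\cH_{0,h}$ and $\eps\in\R$, both close to zero, put
\[
k_{\theta,\eps}=h^\sigma+\eps\eta,\qquad F_{\theta,\eps}=\pi_{\eps^2,\,k_{\theta,\eps}}\big(\Phi^\sigma+\eps G^\sigma+\eps H\big).
\]
By Lemma~\ref{lem:bundle} this family is smooth, and
\[
F_{\theta,\eps}=\Phi^\sigma+\eps\big(G^\sigma+\Gamma^\sigma(\eta,H)\big)+O(\eps^2),
\]
where $\Gamma^\sigma$ is a linear map into $\cH$ and $\Gamma^0(0,H)=H$.

The map $\Gamma^0$ is injective. Indeed, differentiate the condition $F_{\theta,\eps}\in\cH_{\eps^2,k_{\theta,\eps}}$ in $\eps$ at $\eps=0$ and $\sigma=0$. This gives $\partial_h\Gamma^0(\eta,H)+\partial_\eta\Phi=0$, where the symbols denote directional derivatives on $\cP_d$. If $\Gamma^0(\eta,H)=0$, then $\partial_\eta\Phi=0$. The zeros of $\Phi$ in $V$ are isolated, so $\eta=0$, and then $H=0$.

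Let $g$ be a zero of $\Phi$ in $V$. The critical value of $F_{\theta,\eps}|_V$ near $g$ vanishes for $\eps=0$. So it equals $\eps E_g(\theta,\eps)$ with $E_g$ smooth, and
\[
E_g(\theta,0)=\big(G^\sigma+\Gamma^\sigma(\eta,H)\big)(g^\sigma).
\]
In particular $E_g(0,0)=G(g)\ge0$. Consider those $g$ with $G(g)=0$. By \eqref{eq:Psi}, the differential of $E_g$ in $\theta$ at the origin is
\[
(\sigma,\eta,H)\longmapsto\Psi_\sigma(g)+\Gamma^0(\eta,H)(g).
\]
It is positive on $(0,0,1)$, where $1$ is the constant function. Since $\Gamma^0$ is injective, Proposition~\ref{prop:kernel} bounds the common kernel of these differentials. Their rank $\rho$ therefore satisfies
\[
\rho\ \ge\ \big(n|A|+|\Lambda'|+N\big)-(n+1)|A|-O(1)\ \ge\ N-O(1).
\]
Apply Lemma~\ref{lem:persist} to these functions and fix $\eps>0$ close to zero. The $E_g$ with $G(g)>0$ remain positive. So $F=F_{\theta_\eps,\eps}$ is regular. Let $g_1,\dots,g_\ell$ be its zeros in $V$. The differentials in $\theta$ of the corresponding critical values have rank at least $\rho$.

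Since $\eps\neq0$, Lemma~\ref{lem:bundle} gives functionals $L_\theta$ on $\cP_{md}$, smooth in $\theta$, with
\[
\widehat F_{\theta,\eps}(a,g)=L_\theta\big((g-a\eps^{-2}k_{\theta,\eps})^m\big).
\]
Put $L=L_{\theta_\eps}$ and $k=k_{\theta_\eps,\eps}$. As $k(0)=1$, the map $(a,g)\mapsto g-a\eps^{-2}k$ is an isomorphism from $\R\oplus V$ onto $\cP_d$. Hence $L(g^m)\ge0$ for all $g\in\cP_d$, with equality exactly for the multiples of the polynomials $\tilde g_i=g_i-\eps^{-2}k$. Thus $L$ exposes the face
\[
\face=\operatorname{cone}(\tilde g_1^m,\dots,\tilde g_\ell^m)
\]
of $\Sigma$, and up to scaling $\face$ contains no other nonzero $m$-th powers.

It remains to bound $\dim\face$. Each $\tilde g_i$ minimizes $L(g^m)$, so $L(\tilde g_i^{m-1}b)=0$ for all $b\in\cP_d$. Hence the variation of $k_{\theta,\eps}$ does not contribute to the differential of the $i$-th critical value. That differential is therefore the differential of $\theta\mapsto L_\theta(\tilde g_i^m)$ at $\theta_\eps$. It is the image of $\tilde g_i^m$ under a linear map which does not depend on $i$. We conclude that $\dim\face\ge\rho\ge N-O(1)$.
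\end{proof}

\section{Open problems}\label{sec:open}

Theorem~\ref{thm:main} leaves the constant term undetermined. We have not tried to optimize $C(n,m)$, and each shrinking step in Proposition~\ref{prop:kernel} adds to it.

\begin{question}
Let $n\ge2$ and let $m\ge4$ be even. Is $p_m(n+1,md)=\binom{md+n}{n}-(n+1)^2$ for all large $d$?
\end{question}

This value is suggested by the proof of Proposition~\ref{prop:upper}: a face exposed by a functional with finite stabilizer in $\mathrm{GL}_{n+1}(\R)$ has codimension at least $(n+1)^2$. We have proved neither inequality.

The growth rate in one variable is the subject of \cite[Problem 5.1]{kow}. Our theorem suggests a precise version of that problem.

\begin{question}
Let $m\ge4$ be even. Is $md+1-p_m(2,md)$ bounded as $d\to\infty$?
\end{question}

Our construction rests on the points $y_\beta$, which are zeros of $h$ other than the interpolation nodes. A polynomial of degree $d$ in one variable has no such additional zeros, so a different idea is needed there.

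\end{document}
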